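# QUANTUM DIFFEOMORPHISM CLASSES OF CLOSED MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract** We study closed connected oriented smooth manifolds of dimension $n\ge3$ up to finite-dimensional quantum diffeomorphism. After passing to connected-sum multiples, the Euler characteristic and the rational Pontryagin classes give a complete classification. No multiples are needed when these classes vanish below the top degree. Thus all 3-manifolds and all exotic spheres are quantum diffeomorphic to the standard sphere, and 4-manifolds are classified by Euler characteristic and signature. Up to quantum homeomorphism the only invariant is the dimension.

## 1 Introduction

In [Ma], Majid attaches to two algebras a universal comeasuring algebra $M(A,B)$. He proposes the diagonal case as a quantum diffeomorphism group, with a notion of quantum manifold as the eventual aim. A matrix representation of $M(A,B)$ amounts to an algebra map $A\to B\otimes M_r(\mathbb C)$. For function algebras, a suitably invertible map of this kind is a `quantum diffeomorphism' between two spaces. Any theory of quantum manifolds along these lines has to say which ordinary manifolds become isomorphic in it.

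For finite graphs the corresponding theory, based on the quantum permutations of [Wa], is well developed. Non-isomorphic graphs can be quantum isomorphic [AMR], and the $C^*$-algebraic form of the relation is characterised in [MR]. For manifolds the known results mostly point to rigidity. Preserving the classical calculus on the line forces commutativity [Ma], and a compact quantum group acting faithfully and smoothly on a compact connected manifold is classical [Go]. Voigt [Vo] has recently defined quantum homeomorphisms and the discrete quantum group which they form, and these are applied to covering spaces in [Vo], [WWZ]. We know of no earlier classification of manifolds in this setting.

Here we obtain one for closed connected oriented smooth manifolds of dimension $n\ge3$. Call two of them *compatible* if they have the same Euler characteristic and receive maps of the same positive degree from a third manifold, on which their rational Pontryagin classes agree. We show that this holds exactly when their $d$-fold connected sums are quantum diffeomorphic for some $d$ (Theorem 4.1). If the Pontryagin classes vanish below the top degree, one may take $d=1$, and the Euler characteristic and signature are complete invariants (Theorem 4.2). This covers dimensions 3 and 4 entirely and identifies the class of the sphere in every dimension $n\geq 3$. Finally, every one of these manifolds is quantum *homeomorphic* to $S^n$ (Theorem 4.5). All of the equivalences are realised by finite matrices.

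There are some limitations. We do not treat surfaces or non-orientable manifolds, and we do not know whether $d=1$ always suffices. Also, our quantum diffeomorphisms are locally superpositions of ordinary ones. This strengthens the existence results, but we prove the necessity of compatibility only for this notion of smoothness.

The paper is arranged as follows. Section 2 contains the definitions and the obstruction. Section 3.1 removes torsion by means of complex Hadamard matrices, which already deals with exotic spheres in dimensions at least 5. Section 3.2 turns a multivalued diffeomorphism with positive weights into a quantum one, and Sections 3.3 and 3.4 construct such multivalued diffeomorphisms. Section 4 assembles the classification.

## 2 General constructions

Unless stated otherwise, $X,Y$ are closed connected oriented smooth manifolds of dimension $n\ge3$. A ball is a smoothly embedded closed $n$-ball. Local diffeomorphisms and embeddings of balls preserve orientation. Homology, cohomology and the Pontryagin classes $p_i$ are rational. We freely use the disc theorem: two embeddings of a finite disjoint union of balls in a connected $n$-manifold without boundary differ by a compactly supported isotopy.

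A *quantum bijection* between sets $X,Y$ (cf. [MRV], [Vo]) is a family of orthogonal projections $u_{xy}$ on a nonzero finite-dimensional Hilbert space $H$ with
$$\sum_y u_{xy}=1,\qquad \sum_x u_{xy}=1. \tag{1}$$
Each row and column then has finitely many nonzero entries, which are mutually orthogonal. Hence
$$\alpha(f)(x)=\sum_y f(y)u_{xy},\qquad \beta(g)(y)=\sum_x g(x)u_{xy}$$
are unital $*$-algebra maps, i.e. comeasurings by ${\rm End}\,H$ in the language of [Ma]. Their right ${\rm End}\,H$-linear extensions are mutually inverse. For compact Hausdorff spaces, $u$ is a *quantum homeomorphism* if $\alpha,\beta$ take continuous functions to continuous ones. When $X=Y$ this is the finite-dimensional case of the definition in [Vo].

For manifolds, $u$ is a *quantum diffeomorphism* if every point of $X$ has a neighbourhood $U$ on which
$$u_{xy}=\sum_{i:\ \phi_i(x)=y}P_i(x), \tag{2}$$
and likewise with $X,Y$ interchanged. Here the $\phi_i:U\to Y$ are finitely many local diffeomorphisms, and the $P_i$ are smooth projection-valued functions with sum 1. In this case $\alpha,\beta$ preserve smooth functions. Both notions are preserved by transposition and by the composition $\sum_y u_{xy}\otimes u'_{yz}$.

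We call $u$ *pointed* if there are a ball $E\subset X$ and an embedding $\phi:E\to Y$ with $u_{x,\phi(x)}=1$ for $x\in E$. We write $X\sim Y$ if there is a pointed quantum diffeomorphism, and $X\sim_c Y$ if there is a pointed quantum homeomorphism. By the disc theorem, $E$ and $\phi$ can be prescribed, so these are equivalence relations. They respect connected sums, since two quantum maps can be put on the same Hilbert space by tensoring with identities and then glued where they are classical. We obtain commutative monoids $\mathcal M_n\to\mathcal M_n^c$ with zero $S^n$. We write $dX$ for the connected sum of $d$ copies of $X$.

We say that $X,Y$ are *compatible* if $\chi(X)=\chi(Y)$ and there is a closed oriented $n$-manifold $W$, possibly disconnected, with maps $f:W\to X$ and $g:W\to Y$ such that
$$\deg f=\deg g>0,\qquad f^*p_i(X)=g^*p_i(Y)\quad\text{for all } i. \tag{3}$$
Let $J\to X\times Y$ be the bundle of orientation-preserving linear isomorphisms $T_xX\to T_yY$.

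**Proposition 2.1** *Quantum diffeomorphic manifolds are compatible. Quantum homeomorphic closed manifolds have the same dimension.*

*Proof* Let $r=\dim H$. For a differential form $\omega$ on $J$ put, in the notation of (2),
$$T\omega=r^{-1}\sum_i {\rm rank}(P_i)\,(d\phi_i)^*\omega,$$
where $d\phi_i$ is viewed as a map $U\to J$. Given two presentations (2), there is a dense open set on which any two of the maps involved are either locally equal or unequal. There the total rank attached to a branch $\phi$ is ${\rm rank}\,u_{x,\phi(x)}$. So $T\omega$ does not depend on the presentation, and $T$ is a chain map from forms on $J$ to forms on $X$.

Thus $\omega\mapsto\int_XT\omega$ defines a class in $H_n(J;\mathbb R)$, which clearly projects to $[X]$. For an $n$-form $\eta$ pulled back from $Y$, change of variables and (1) give
$$\int_XT\eta=r^{-1}\int_Y\Big(\sum_x{\rm rank}\,u_{xy}\Big)\eta=\int_Y\eta .$$
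So the class also projects to $[Y]$. These are rational linear conditions, hence some rational class obeys them. By Thom's theorem a positive multiple of it is represented by a manifold $W\to J$. The oriented tangent bundles of $X,Y$ become isomorphic over $J$, so (3) holds. The Euler classes agree as well, giving $\chi(X)=\chi(Y)$.

For a quantum homeomorphism, $x\mapsto\sum_y({\rm rank}\,u_{xy})\,y$ is a continuous map to the symmetric power ${\rm SP}^rY$. Near a point where its support has maximal size, the support is given by continuous maps to $Y$. Each is at most $r$-to-one by (1). A finite-to-one map on a compact metric space cannot lower dimension, so $\dim X\le\dim Y$, and symmetrically. $\bullet$

## 3 Quantum diffeomorphisms of connected sums

### 3.1 Hadamard matrices and exotic spheres

Our first construction uses a family of orthonormal bases in which each vector occurs a multiple of $p$ times, while the number of bases is prime to $p$. For $p=2$ this is a parity proof of the Kochen–Specker theorem [CEG]; see [Li] for examples built from Hadamard matrices. Contextuality of this kind also underlies the graphs in [AMR]. The choice of Hadamard matrices below follows an idea used in [Ta].

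**Proposition 3.1** *If $dX\sim S^n$ for some $d\ge1$, then $X\sim S^n$.*

*Proof* Suppose first that $NX\sim S^n$ and that there are pairwise orthogonal vectors $h_1,\dots,h_N\in\mathbb C^N$ whose entries are $k$-th roots of unity. We claim that $k^NX\sim S^n$.

Let $A$ be the group of all vectors with such entries, under entrywise multiplication. Let $e_v$ be the projection onto the line through $v\in A$. Form a graph with one black and one white vertex for each element of $A$, and join the black vertex $g$ to the white vertices $gh_1,\dots,gh_N$. Every vertex has $N$ neighbours, and
$$\sum_{v\text{ adjacent to }g}e_v=1 \tag{4}$$
for each black $g$.

Since $n\ge3$, the graph embeds linearly in $\mathbb R^n\subset S^n$. For each white $v$, choose a ball $\Omega_v$ which is a thin neighbourhood of the closed star of $v$. We arrange that it contains no other vertices and that these balls are disjoint whenever the stars are. If $v\ne v'$ and $\Omega_v$ meets $\Omega_{v'}$, then $v,v'$ have a common neighbour, so $e_ve_{v'}=0$.

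Take a connected sum with $X$ inside a very small ball at each black vertex. This changes $S^n$ into $k^NX$, and changes $\Omega_v$ into a copy $\Omega'_v$ of $NX$ with an open ball removed. By hypothesis there are quantum diffeomorphisms $u^v$ from $\Omega_v'$ to $\Omega_v$, on a common space $H$, which are the identity near the boundary. Set $u^v_{xy}=0$ for $y\notin\Omega_v$, and define on $\mathbb C^N\otimes H$
$$u_{xy}=\sum_{v:\ x\in\Omega'_v}e_v\otimes u^v_{xy}+\delta_{xy}\Big(1-\sum_{v:\ x\in\Omega'_v}e_v\Big)\otimes1 .$$
The last term makes sense because, by (4), its coefficient vanishes on the inserted copies of $X$.

The $e_v$ occurring for a given $x$ are orthogonal, so $u_{xy}$ is a projection, and the rows sum to 1. The column at $y$ receives $\sum_{v:y\in\Omega_v}e_v\otimes1$ from the first term. This is already 1 if $y$ lies in one of the small balls, and otherwise the second term supplies its complement. Near $\partial\Omega_v$ the two contributions of $v$ cancel, so (2) holds in both directions. Outside the $\Omega_v$ we have the identity. This proves the claim.

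Now let $dX\sim S^n$. The class of $X$ generates a finite cyclic group in $\mathcal M_n$. If this group is nontrivial, replace $X$ by a multiple of prime order $p$. The claim gives a contradiction provided we can choose $p\mid N$ and $p\nmid k$. For $p=2$, take the $6\times6$ Hadamard matrix of cube roots of unity [Bu]. For odd $p$, choose a prime $q\equiv-1\pmod{4p}$ and take Paley's real Hadamard matrix of order $N=q+1$, with $k=2$. $\bullet$

Homotopy spheres of dimension at least 5 have finite order under connected sum [KM]. Hence they are all quantum diffeomorphic to the standard sphere. For the exotic 8-sphere, which has order 2, one may take $H=\mathbb C^6$. In these examples the $P_i$ in (2) are constant, so $\alpha$ even extends to a map of de Rham algebras $\Omega(S^n)\to\Omega(X)\otimes{\rm End}\,H$. This contrasts with the polynomial line in [Ma, §3.6], where preserving the classical calculus leaves only classical maps.

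### 3.2 Quantisation of positive cycles

Let $\mathcal G(X,Y)$ be the space of germs of local diffeomorphisms from $X$ to $Y$, with the sheaf topology. Source and target are local homeomorphisms, so it is an oriented non-Hausdorff $n$-manifold. For a local diffeomorphism $\phi$ on an open subset of $X$, let $[\phi]$ be the indicator function of its set of germs.

A *cycle* is a function $w:\mathcal G(X,Y)\to\mathbb Q$ with the following property. Every point of $X$ has a neighbourhood $U$ over which $w$ is a finite linear combination of functions $[\phi]$ with $\phi$ defined on all of $U$, and the same holds over $Y$ for inverse germs. It is *pointed* if there are a ball $E$ and an embedding $\phi$ defined near $E$ such that $w=[\phi]$ on all germs with source in $E$ or target in $\phi(E)$.

A cycle $w\ge0$ is a weighted branched manifold covering both $X$ and $Y$ (compare [CMP] for manifolds immersing in a common branched manifold). We shall replace its weights by projections, using the following obstruction argument.

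Let $K$ be a finite simplicial complex or a product of two such, and let $G$ be a finite group. A *system* $F$ assigns a transitive $G$-set $F_c$ to each closed cell $c$, and an equivariant map $F_c\to F_{c'}$ to each inclusion $c\subset c'$, compatibly with composition. A *section* of $F$ consists of smooth projection-valued functions $R_{c,t}:c\to{\rm End}\,H$, for $t\in F_c$, with
$$\sum_tR_{c,t}=1,\qquad R_{c',t'}|_c=\sum_{t\mapsto t'}R_{c,t}.$$
Sections admit direct sums, translation by $G$, and push-forward along equivariant maps of systems.

**Lemma 3.2** *Let $F\to L$ be a map of systems and $P$ a section of $L$. Then some nonempty finite direct sum of translates of $P$ is the push-forward of a section of $F$. In particular, every system has a section.*

*Proof* At a vertex, split each $P_l$ arbitrarily among the elements above $l$. Suppose that $R$ is a lift over the $(k-1)$-skeleton. Replace $P,R$ by $\bigoplus_{g\in G}gP$ and $\bigoplus_{g\in G}gR$.

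On the boundary of a $k$-cell $c$, push-forward gives projections $R_t$, $t\in F_c$. By transitivity, the range of the new $R_t$ is a direct sum of $|G|/|F_c|$ copies of the sum of the ranges of all the old ones. It is therefore a trivial vector bundle on $\partial c$, of constant positive rank. Passing to a multiple, we may assume that this rank exceeds $k$.

For $l\in L_c$, trivialise the range of $P_l$ over $c$, and let $r$ be its rank. Trivialisations of the $R_t$ with $t\mapsto l$ give a map $\partial c\to U(r)$. Since $\pi_{k-1}U({\rm rank}\,R_t)\to\pi_{k-1}U(r)$ is onto, we can change one of them so as to make this map null-homotopic. Hence the map from $\partial c$ to the flag manifold given by the $R_t$ extends over $c$. It is smooth on each face, and $c$ is a manifold with corners, so the extension can be taken smooth. This completes the induction. For the last assertion, take $L$ to be the one-point system. $\bullet$

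**Proposition 3.3** *If there is a pointed cycle $w\ge0$ on $\mathcal G(X,Y)$, then $dX\sim dY$ for some $d\geq 1$.*

*Proof* By compactness, choose $d$ with $dw$ integer-valued. The sum of $w$ over the germs with a given source, or a given target, is locally constant. It is 1 because $w$ is pointed. We first construct a quantum diffeomorphism from $X\times\{1,\dots,d\}$ to $Y\times\{1,\dots,d\}$.

A *labelling* over an open set $U\subset X$ is a tuple $\ell=(\ell_1,\dots,\ell_d)$ of local diffeomorphisms $U\to Y$ with $dw=\sum_a[\ell_a]$ over $U$. Labellings exist locally: in a local expression for $dw$, collect the terms having the same germ at the given point. Define labellings $\ell'$ over $V\subset Y$ similarly.

A *triple* over $U\times V$ is $t=(\ell,\ell',T)$, where $\ell,\ell'$ are labellings and $T$ is a function from $U\times V$ to $d\times d$ matrices, such that for some $\kappa\in S_d$
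$$\ell_a(x)=y\iff\ell'_{\kappa(a)}(y)=x,\qquad T_{ab}(x,y)=\begin{cases}1&\text{if }b=\kappa(a)\text{ and }\ell_a(x)=y,\\0&\text{otherwise.}\end{cases}$$
The permutation $\kappa$ is not part of the data. The group $G=S_d\times S_d$ acts on triples by relabelling.

Triples exist near any $(x,y)$. Indeed, both labellings list the germs from $x$ to $y$ with the same multiplicities. We choose $\kappa$ to match these, and shrink $U\times V$ until matched graphs coincide and the remaining graphs miss it. Any two triples near $(x,y)$ lie in one $G$-orbit on a smaller neighbourhood. For we can first make their labellings agree, and the two matchings then differ by a permutation of entries of $\ell'$ having equal germs.

We next choose triples coherently. Cover $X\times Y$ by finitely many compact sets $C_k$, each inside an open box carrying a triple $t_k$. Every point has a neighbourhood which meets only those $C_k$ containing the point, and on which the corresponding $t_k$ are defined and lie in one orbit. Take finite open covers $\{U_i\},\{V_j\}$ so fine that the union of any two intersecting boxes $U_i\times V_j$ lies in such a neighbourhood. Give $U_i\times V_j$ the triple $t_k$ for some $C_k$ which it meets.

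Let $K,K'$ be the nerves of the two covers. For simplices $\sigma,\tau$, write $U_\sigma,V_\tau$ for the corresponding intersections. The chosen triples for $i\in\sigma$, $j\in\tau$ restrict into a single orbit $F_{\sigma\times\tau}$ of triples over $U_\sigma\times V_\tau$. Their first components form an $S_d$-orbit $L_\sigma$, which is independent of $\tau$ because $K'$ is connected. Similarly the second components form an orbit $L'_\tau$. Restriction makes these into systems, with a map $F\to L\times L'$.

By Lemma 3.2, $L,L'$ have sections $P,Q$, and a sum of translates of $P\otimes Q$ lifts to a section $R$ of $F$. Its marginals
$$\bar P_\ell(\xi)=\sum_{t\mapsto\ell}R_t(\xi,\eta),\qquad\bar Q_{\ell'}(\eta)=\sum_{t\mapsto\ell'}R_t(\xi,\eta)$$
therefore depend only on $\xi\in K$ and $\eta\in K'$ respectively.

Smooth partitions of unity give maps $\rho:X\to K$ and $\rho':Y\to K'$. We take them constant near a small ball $E'$ in the interior of $E$, and near $\phi(E')$, where $E,\phi$ are as in the definition of pointedness. Define
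$$u_{(x,a),(y,b)}=\sum_{t=(\ell,\ell',T)\in F_{\sigma\times\tau}}T_{ab}(x,y)\,R_t(\rho(x),\rho'(y)).$$
Here $\sigma$ is any simplex with $x\in U_\sigma$ and $\rho(x)\in\sigma$, and likewise for $\tau$. The choice is immaterial because $R$ is a section. Each entry is a projection, and
$$\sum_bu_{(x,a),(y,b)}=\sum_{\ell:\ \ell_a(x)=y}\bar P_\ell(\rho(x)).$$
Summing over $y$ gives 1. The columns are treated in the same way using $\bar Q$.

To verify (2) near $(x_1,a)$, use $\sigma=\{i:x_1\in U_i\}$. For the terms with first component $\ell$, use $\tau=\{j:\ell_a(x_1)\in V_j\}$. These choices remain valid for $x$ near $x_1$. Each $t\mapsto\ell$ then contributes the branch $(x,a)\mapsto(\ell_a(x),\kappa(a))$ with the smooth projection $R_t(\rho(x),\rho'(\ell_a(x)))$. The other direction is symmetric.

Near $E'$ every $\ell_a$ equals $\phi$, and
$$u_{(x,a),(\phi(x),b)}=\sum_{\kappa:\ \kappa(a)=b}R_\kappa$$
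for constant projections $R_\kappa$, $\kappa\in S_d$, with sum 1. Remove the interiors of the $d$ copies of $E'$ and of $\phi(E')$. On each side glue in the complement $\Pi$ of $d$ disjoint open balls in $S^n$. This produces $dX$ and $dY$. By the disc theorem there are diffeomorphisms $h_\kappa$ of $\Pi$ which permute its parametrised boundary collars according to $\kappa$ and fix a further ball pointwise. Extend $u$ over $\Pi$ by $u_{xy}=\sum_{\kappa:h_\kappa(x)=y}R_\kappa$. The result is a pointed quantum diffeomorphism. $\bullet$

### 3.3 Multivalued formal solutions

It remains to find positive cycles, and we begin with their tangential data. Fix a ball $E^+\subset X$, a smaller ball $E$ in its interior, and an embedding $\phi$ into $Y$ defined near $E^+$. Put
$$X_0=X\setminus{\rm int}\,E^+,\qquad Y^\circ=Y\setminus\phi(E).$$
Let $J_0$ be the part of $J$ over $X_0\times Y^\circ$. It is a bundle over $X_0$ with connected fibre $\Phi$, and has the section $\delta=d\phi$ over $\partial X_0$.

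**Lemma 3.4** *Let $X,Y$ be compatible. There are a smooth triangulation of $X_0$, a finite complex $\tilde X$ with a surjection $\pi:\tilde X\to X_0$, and a map $s:\tilde X\to J_0$ covering $\pi$, with the following properties. Each simplex of $\tilde X$ maps isomorphically onto a simplex of $X_0$. A finite group acts on $\tilde X$ over $X_0$, transitively on the lifts of each simplex. Over $\partial X_0$, the map $\pi$ is bijective and $s=\delta$.*

*Proof* Take $W,f,g$ as in (3). Make $W$ connected by connected sums along paths in $X\times Y$, which preserves (3). Since $\chi(X)=\chi(Y)$, the Euler classes of $f^*TX$ and $g^*TY$ now agree too.

Up to homotopy, $(f,g)^*J\to W$ is pulled back from the diagonal $BSO(n)\to BSO(n)^2$. The cohomology of the fibre $SO(n)$ is an exterior algebra whose generators transgress to the differences of the Pontryagin and Euler classes. These differences vanish on $W$. So the Serre spectral sequence collapses, and $[W]$ lifts to a homology class of $(f,g)^*J$. By Thom's theorem we may replace $W$ by another connected manifold for which $(f,g)$ lifts to a map $F:W\to J$. Let $d>0$ be the common degree of $f,g$.

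By Hopf's theorem on the geometric degree [Ep], we can homotope $f$ so that $f^{-1}(E^+)$ consists of $d$ balls mapped diffeomorphically. We do the same for $g$ and $\phi(E^+)$. After composing $g$ with an isotopy of $W$, these are the same balls and $g=\phi f$ on them. The homotopies lift to $J$. As $GL_n^+$ is connected, we may assume that $F=d\phi\circ f$ on the balls. Removing their interiors gives $F:W_0\to J_0$, equal to $\delta$ on each of the $d$ boundary spheres. By general position and subdivision we may also assume that $f:W_0\to X_0$ is simplicial and injective on each simplex, with $f^{-1}(\partial X_0)=\partial W_0$.

Let $A_m(\Phi)$ be the component of coefficient sum $m$ in the free abelian topological group on $\Phi$. On an $n$-simplex $\sigma$ of $X_0$ consider
$$x\mapsto\sum_{f(\tau)=\sigma}\pm F\big((f|_\tau)^{-1}x\big),$$
with signs given by orientation. Since $W_0$ is a relative cycle, these formulae agree on common $(n-1)$-faces, and hence on all overlaps. They define a section of the bundle over $X_0$ with fibre $A_d(\Phi)$, equal to $d\delta$ on the boundary. Multiplying by an integer replaces $d$ by some $m>n$.

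For connected $\Phi$, the natural map ${\rm SP}^\infty\Phi\to A_0(\Phi)$ is a weak equivalence [DT]. Also ${\rm SP}^m\Phi\to{\rm SP}^{m+1}\Phi$ is bijective on $\pi_k$ for $k<m$ and onto for $k=m$ [Tr, Theorem 7]. So ${\rm SP}^m\Phi\to A_m(\Phi)$ is $m$-connected. Obstruction theory now gives a section of the fibrewise symmetric power $B/S_m$, equal to $m\delta$ on the boundary. Here $B$ is the $m$-fold fibre product of $J_0$ over $X_0$, whose fixed set under $S_m$ is the diagonal $J_0$.

Triangulate $B$ equivariantly [Il]. Subdivide so that $B\to B/S_m$ is simplicial and injective on simplices, with the simplices above any given one forming a single orbit. Replace our section by a simplicial approximation of pairs $(X_0,\partial X_0)\to(B/S_m,J_0)$, and let $\tilde X$ be the pullback of $B\to B/S_m$. It has the required combinatorial properties.

The first coordinate gives a map $\tilde X\to J_0$. The homotopy from the approximation back to the section deforms the projection of this map to $\pi$, and over the boundary it is covered by a deformation to $\delta$. Lifting it relative to the boundary gives $s$. $\bullet$

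### 3.4 Construction of positive cycles

We first allow negative weights, so that ordinary homology can be used. Points of $\mathcal G=\mathcal G(X,Y)$ are closed, so excision gives $H_n(\mathcal G,\mathcal G\setminus\{\gamma\})=\mathbb Q$ for each germ $\gamma$.

**Lemma 3.5** *Let $z$ be a rational singular $n$-cycle in $\mathcal G$, and let $w(\gamma)$ be its class in $H_n(\mathcal G,\mathcal G\setminus\{\gamma\})$. Then $w$ is a cycle in the sense of Section 3.2.*

*Proof* After subdivision, $z=\sum c_k\,\phi_k\circ s_k$. Here $s_k$ is a singular simplex in $X$, and $\phi_k$ is a local diffeomorphism defined near its image and viewed as a section of $\mathcal G$. For a germ $\gamma$ at $x$, let $z_\gamma$ be the sum of those $c_ks_k$ for which $\phi_k\circ s_k$ passes through $\gamma$. A face through $\gamma$ can cancel only against faces of such simplices. Hence $\partial z_\gamma$ avoids $x$, and $w(\gamma)$ is the local degree of $z_\gamma$ at $x$.

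Choose a connected neighbourhood $U$ of $x$ which meets only those $s_k$, and those of their faces, which pass through $x$. Shrink it so that the corresponding $\phi_k$ are defined on $U$ and agree there whenever their germs at $x$ agree. Write $\phi_\gamma$ for the one with germ $\gamma$. Each $z_\gamma$ has constant local degree on $U$, so $w=\sum_\gamma w(\gamma)[\phi_\gamma]$ over $U$. The same argument applies over $Y$. $\bullet$

We use two forms of the Smale–Hirsch–Gromov theorem [EM, §7.2].

(i) Let $\sigma\subset X$ be a smooth simplex of dimension less than $n$. Suppose that a section of $J$ over $\sigma$ agrees on $\partial\sigma$ with the differential of a local diffeomorphism $g$ defined near $\partial\sigma$. Then it is homotopic rel $\partial\sigma$ to the differential of a local diffeomorphism defined near $\sigma$ and equal to $g$ near $\partial\sigma$. The homotopy can be taken arbitrarily small in $Y$.

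(ii) Two local diffeomorphisms from an open spherical shell in $\mathbb R^n$ to $\mathbb R^n$ are regularly homotopic if their differentials are homotopic as maps to $GL_n$.

Multivalued $h$-principles on closed manifolds are known when the branches may have singularities [dPT]. Here we need nonsingular branches with positive weights, and we obtain them by averaging over connected summands.

**Proposition 3.6** *If $X,Y$ are compatible, then for all large $N$ there is a pointed cycle $w\ge0$ on $\mathcal G(X\#NY,(N+1)Y)$.*

*Proof* Take $\tilde X,s$ from Lemma 3.4. Subdivide so that, for each $n$-simplex $\sigma_1,\dots,\sigma_r$ of $\tilde X$, the set $s(\sigma_j)$ projects into the interior of a ball $D'_j\subset Y^\circ$. Start with $\phi$ on the boundary and apply (i) to the simplices of $\tilde X$ of dimension less than $n$, in increasing dimension. Extend each homotopy over $\tilde X$, keeping it small in $Y$.

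We obtain local diffeomorphisms $g_j$ defined near $\partial\pi(\sigma_j)$, with values in ${\rm int}\,D'_j$. Their germs agree along common faces in $\tilde X$. Moreover $dg_j$ extends over $\pi(\sigma_j)$ as a section of $J$ lying over ${\rm int}\,D_j'$.

Choose pairwise disjoint balls $D_j\subset{\rm int}\,\pi(\sigma_j)$, with smaller concentric balls $B_j$. Precomposing $g_j$ with a diffeomorphism supported in the interior of the simplex, we may assume that it is defined near all of $\pi(\sigma_j)\setminus{\rm int}\,B_j$. In coordinates on $D_j,D_j'$, its differential on $\partial B_j$ is null-homotopic. By (ii), $g_j$ is regularly homotopic near $\partial B_j$ to the restriction of an embedding $D_j\to{\rm int}\,D_j'$.

A regular homotopy does not change the homology class in $\mathcal G({\rm int}\,D_j,{\rm int}\,D'_j)$ of the sphere of germs over $\partial B_j$. Indeed, two sufficiently $C^1$-close local diffeomorphisms of a compact shell can be spliced by a radial cutoff. The result is a local diffeomorphism equal to the first near the inner boundary and to the second near the outer one, and its germs give the required homology. Thus the sphere of germs of $g_j$ bounds a singular chain $c_j$ in $\mathcal G({\rm int}\,D_j,{\rm int}\,D'_j)$.

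Let $z_j$ be the chain of germs of $g_j$ over $\pi(\sigma_j)\setminus{\rm int}\,B_j$, and $z_0$ that of $\phi$ over $E^+$, all positively oriented. Let $\mu_j$ be the reciprocal of the number of lifts of $\pi(\sigma_j)$. By transitivity, the uniform distribution on the lifts of a simplex induces the uniform distribution on the lifts of each face. Hence
$$z=z_0+\sum_j\mu_j(z_j+c_j)$$
is a singular cycle. Lemma 3.5 gives a cycle $w$, which is pointed at $E$. Its description by local degrees shows that $w\ge0$ off the images of the $c_j$.

Fix diffeomorphisms $\theta_j:D_j\to D'_j$, and let $[\theta_j]$ refer to germs at interior points. By the disc theorem, every germ in the image of $c_j$ belongs to a diffeomorphism $\theta:D_j\to D'_j$ which equals $\theta_j$ near the boundary. Finitely many such $\theta$ cover that image. Each $[\theta]-[\theta_j]$ is a cycle, and $w$ is bounded. Adding large multiples of these cycles, we obtain a pointed cycle with
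$$w\ge-C\sum_{j=1}^r[\theta_j]$$
for some constant $C>0$.

Now let $N\ge(C+1)r$. Form $N$ connected sums with $Y$ inside $E$, and at the corresponding places inside $\phi(E)$. The source $X'=X\#NY$ contains copies of $Y^\circ$ numbered $1,\dots,N$. The target $Y'=(N+1)Y$ contains copies numbered $0,\dots,N$, where 0 is the original one. Let $\iota_{ki}$ be the identity map from copy $k$ in $X'$ to copy $i$ in $Y'$. Extend $w$ by the identity over the new summands. It remains pointed at a smaller ball, and
$$w\ge\sum_{k=1}^N[\iota_{kk}]-C\sum_{j=1}^r[\theta_j].$$

The $D_j$ are disjoint. So there is a diffeomorphism of $X'$, fixing the base ball and the copies $k>r$, which carries each $D_j$ by $\theta_j$ onto the ball $D'_j$ in copy $j$. Transporting $w$ by it gives
$$w\ge\sum_{k>r}[\iota_{kk}]-C\sum_{j\le r}[\iota_{j0}].$$
Finally, every permutation of the copies in $X'$, or in $Y'$, is realised by a diffeomorphism fixing the base ball. Choose one for each permutation, and average the transports of $w$ over $S_N\times S_{N+1}$. The average is a pointed cycle bounded below by
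$$\frac{N-r-Cr}{N(N+1)}\sum_{k,i}[\iota_{ki}]\ \ge\ 0.\qquad\bullet$$

## 4 Classification of closed manifolds

### 4.1 Quantum diffeomorphism classes

**Theorem 4.1** *Let $X,Y$ be closed connected oriented smooth manifolds of dimension $n\ge3$. Then $dX$ and $dY$ are quantum diffeomorphic for some $d\ge1$ if and only if $X,Y$ are compatible. In that case $dX\sim dY$ for some $d\geq 1$.*

*Proof* The fold map $dX\to X$ has degree $d$ and pulls $p_i(X)$ back to $p_i(dX)$. Also $\chi(dX)$ determines $\chi(X)$. So necessity follows from Proposition 2.1.

Conversely, apply Propositions 3.6 and 3.3 in both directions, with the same $N$, and pass to a common multiple $d$. The classes $x,y$ of $dX,dY$ in $\mathcal M_n$ obey
$$x+Ny=(N+1)y,\qquad y+Nx=(N+1)x.$$
Using each relation $N$ times gives $2Ny=Nx+Ny=2Nx$. $\bullet$

For example, smooth manifolds related by an orientation-preserving homeomorphism are compatible, by Novikov's theorem. We now remove the multiple for a large class of manifolds. The signature is taken to be zero when $4\nmid n$.

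**Theorem 4.2** *Let $X,Y$ be as above, with $p_i(X)=0$ for $0<4i<n$. Then $X$ is invertible in $\mathcal M_n$. Moreover, $Y$ is quantum diffeomorphic to $X$ if and only if $p_i(Y)=0$ for $0<4i<n$ and $X,Y$ have the same Euler characteristic and signature.*

*Proof* A map of nonzero degree between closed oriented manifolds is injective on cohomology, and (3) forces the Pontryagin numbers to agree. Necessity therefore follows from Proposition 2.1 and the signature theorem.

Let $X'$ be $X$ with reversed orientation. If $n$ is even, take its connected sum with copies of $S^1\times S^{n-1}$ or $S^2\times S^{n-2}$ so that $\chi(X\#X')=2$. This is possible because $2\chi(X)-2$ is even and these summands change $\chi$ by $\mp2$.

The manifold $X\#X'$ has zero signature and no Pontryagin classes below the top degree. The coefficient of $p_k$ in the Hirzebruch polynomial $L_k$ is nonzero, so the top class vanishes too. Taking $W=X\#X'$ with a degree-one map to the sphere shows that $X\#X'$ is compatible with $S^n$. By Theorem 4.1 and Proposition 3.1, $X\#X'\sim S^n$.

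If $Y$ obeys the stated conditions, the same argument gives $Y\#X'\sim S^n$. Then $X\sim X\#X'\#Y\sim Y$. $\bullet$

**Corollary 4.3** *Among closed connected oriented smooth manifolds, every 3-manifold is quantum diffeomorphic to $S^3$, and two 4-manifolds are quantum diffeomorphic if and only if they have the same Euler characteristic and signature. For any $n\ge3$, $X$ is quantum diffeomorphic to $S^n$ if and only if $\chi(X)=\chi(S^n)$ and all its rational Pontryagin classes vanish.*

*Proof* These are special cases of Theorem 4.2, whose hypothesis is empty for $n\le4$. $\bullet$

Thus all smooth structures on a closed connected oriented topological 4-manifold are quantum diffeomorphic. In odd dimensions $n\ge 3$, the class of the sphere contains the torus and all closed connected oriented hyperbolic manifolds. In particular, neither the fundamental group nor the Betti numbers are invariants.

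### 4.2 Quantum homeomorphism classes

In the continuous setting we can use Mazur's infinite connected sum [Maz]. The Hilbert space stays finite-dimensional because the same one serves for every summand.

**Lemma 4.4** *If $X$ is invertible in $\mathcal M_n^c$, then $X\sim_cS^n$. In particular this holds when $p_i(X)=0$ for $0<4i<n$.*

*Proof* Let $X\#X'\sim_cS^n$. Remove two open balls from the region where the map is classical. This gives a quantum homeomorphism from the twice-punctured $X\#X'$ to $S^{n-1}\times[0,1]$ which is standard near the boundary. Let $\Omega$ be the one-point compactification of
$$S^n\#(X\#X')\#(X\#X')\#\cdots=S^n\#X\#(X'\#X)\#(X'\#X)\#\cdots.$$
Apply our map to each bracket, always on the same $H$, and put $u_{\infty\infty}=1$. As $x\to\infty$, all $y$ with $u_{xy}\ne0$ tend to $\infty$, and conversely. So $\alpha(f),\beta(g)$ are continuous at $\infty$.

The two bracketings thus give quantum homeomorphisms from $\Omega$ to $S^n$ and to $X$. Both are classical on the first summand, so composition gives $X\sim_cS^n$. The last assertion follows from Theorem 4.2. $\bullet$

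**Theorem 4.5** *Two closed connected orientable smooth manifolds of dimensions at least 3 are quantum homeomorphic if and only if they have the same dimension.*

*Proof* By Proposition 2.1 it suffices to show that $X\sim_cS^n$. Let ${\rm ph}_k$ denote the component of degree $4k$ of the Pontryagin character, where $4\le4k\le n$. These classes are additive and determine the $p_i$. Let $\iota$ denote the generator of the top cohomology of a sphere.

By [MK] there is a closed connected almost parallelisable $4k$-manifold $M_k$ with $a_k={\rm ph}_k[M_k]\ne0$. By Lemma 4.4, $M_k\sim_cS^{4k}$. We use this to alter Pontryagin classes.

Let $V$ be a closed connected oriented $n$-manifold and $h:V\to S^{4k}$ a smooth map. Choose a small disc $D$ of regular values, with $h^{-1}(D)=Q\times D$. Choose a degree-one map $M_k\to S^{4k}$ which is a diffeomorphism over the complement of a smaller disc in $D$. The transverse fibre product $V'=V\times_{S^{4k}}M_k$ is obtained from $V$ by replacing $Q\times D$ with the product of $Q$ and the punctured $M_k$. Applying the quantum homeomorphism of $M_k$ in each fibre shows that $V'\sim_cV$. The projection $c:V'\to V$ has degree one, and $TV'$ is stably the sum of the pullbacks of $TV$ and $TM_k$. So
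$${\rm ph}(V')=c^*\big({\rm ph}(V)+a_kh^*\iota\big). \tag{5}$$

We next write the classes of $X$ as sums of spherical ones. Let
$$B=\prod_k(S^{4k})^n,\qquad b_k=a_k\sum_{i=1}^n\iota_{k,i}\in H^{4k}(B),$$
where $\iota_{k,i}$ comes from the $i$-th factor $S^{4k}$. Let $Z\to X\times B$ be the homotopy fibre of the map to $\prod_kK(\mathbb Q,4k)$ given by the classes ${\rm ph}_k(X)-b_k$. If $\mathcal A$ is a Sullivan model of $X$, the cohomology of $Z$ is that of
$$\mathcal A\otimes H^*(B)\otimes\Lambda(v_k),\qquad dv_k={\rm ph}_k(X)-b_k,$$
with cocycles chosen for the ${\rm ph}_k(X)$.

The invariants under permutations of spheres of equal dimension form a direct summand of this complex. The invariants of $H^*(B)$ are $\mathbb Q[b_k]/(b_k^{n+1})$. So, in degrees at most $n+1$, this summand agrees with $\mathcal A\otimes\mathbb Q[b_k]\otimes\Lambda(v_k)$, into which $\mathcal A$ includes by a quasi-isomorphism. Hence $H^n(X)\to H^n(Z)$ is injective, and $[X]$ lifts to $H_n(Z)$.

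By Serre's theorem, framed bordism is rationally the same as homology. We therefore find a closed connected stably parallelisable $n$-manifold $V$, a map $f:V\to X$ of positive degree, and maps $h_{k,i}:V\to S^{4k}$ with
$$f^*{\rm ph}_k(X)=a_k\sum_ih_{k,i}^*\iota .$$
By Lemma 4.4, $V\sim_cS^n$. Apply (5) once for each $h_{k,i}$, composing the remaining maps with $c$ at each step. We arrive at a manifold $U\sim_cS^n$ with a map $U\to X$ of degree $e>0$ which pulls the Pontryagin classes of $X$ back to those of $U$.

If $n$ is even, replace $U$ by $2U$ and $e$ by $2e$. Then add summands $S^1\times S^{n-1}$ or $S^2\times S^{n-2}$ until $\chi(U)=\chi(eX)$. By Lemma 4.4 this preserves the properties just stated.

A transverse fibre product of $U\to X$ with the fold map $eX\to X$ has degree $e$ over both $U$ and $eX$, and shows that they are compatible. By Theorem 4.1, $deX\sim dU\sim_cS^n$ for some $d$. So $X$ is invertible in $\mathcal M_n^c$, and Lemma 4.4 completes the proof. $\bullet$

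Thus the rational Pontryagin classes obstruct quantum diffeomorphism but not quantum homeomorphism, and Novikov's theorem has no quantum analogue. For example, $\mathbb{CP}^2\#\mathbb{CP}^2$ and $S^2\times S^2$ are quantum homeomorphic and have equal Euler characteristics, but they are not quantum diffeomorphic.

There is also a consequence for the quantum groups themselves. Quantum homeomorphisms and their intertwiners form a $C^*$-2-category. As for finite sets [MRV], each $u$ has a conjugate, given by its transpose on $\bar H$. A single quantum homeomorphism $X\to Y$ therefore makes the tensor categories of quantum homeomorphisms of $X$ and of $Y$ Morita equivalent. By Theorem 4.5, the categories defining Voigt's quantum homeomorphism groups of all closed connected orientable smooth $n$-manifolds, $n\ge3$, lie in one Morita class, that of the sphere.
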